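# Plateau Modulus and Entanglement Length of Wormlike Chains from Uncrossability Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the plateau modulus $G^0$ of an isotropic solution of weakly bending wormlike chains in a many-chain model whose only interaction is uncrossability. No tube, mean field or affine motion of entanglements is assumed. Let $\rho$ be the contour length per volume, $L_p$ the persistence length and $L_e=\rho^{-2/5}L_p^{1/5}$. For long chains we prove that $G^0$ is at most of order $\rho k_BT/L_e$. It attains this order in the stiff limit, where we also bound the tube radius from both sides. The primitive path stores a bending energy of order $k_BT$ per length $L_e$ for all sufficiently long chains. Within the model this excludes the concentration exponents $2$ and $5/3$ for the modulus, as well as the effective medium value of the entanglement length.

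---

Solutions of stiff protein filaments behave as soft solids over several decades in time, although nothing ties the filaments together. This elasticity contributes to the mechanics of cells, and purified actin offers a clean setting in which to study it. Its only source is that two filaments cannot pass through each other. For thin filaments the height $G^0$ of the rubber plateau must therefore follow from $k_BT$, the persistence length $L_p$, the contour length $L$ and the contour length $\rho$ per unit volume.

Several answers have been proposed. Kroy and Frey [1] calculated the linear response of a wormlike strand and let entanglements load such strands like crosslinks. They found $G^0\propto\rho^2L_p$ for rod-like and $G^0\propto\rho^{5/3}L_p^{1/3}$ for snake-like chains. Affine stretching of the strands gives $\rho^{11/5}L_p^{7/5}$ [2]. If the chains can slide, the tube picture of Odijk and Semenov [3] leads to the lengths

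$$L_e=\rho^{-2/5}L_p^{1/5},\qquad R_e=\rho^{-3/5}L_p^{-1/5},\tag{1}$$

and to the estimate $G^0\simeq\rho k_BT/L_e$ of Isambert and Maggs [4].

The work closest to ours is that of Morse [5,6]. His binary collision approximation reproduces this estimate, and quantitative tube theories were developed further in Ref. [7]. His effective medium approximation allows for collective motion of the surrounding chains. It gives the longer entanglement length $\rho^{-1/3}L_p^{1/3}$ and $G^0\propto\rho^{4/3}L_p^{-1/3}$, which he argued to be the true asymptotic law. Experiments have been read in favor of both laws [8,9]. All these theories replace the neighbors of a test chain by an assumed environment, and we know of no controlled derivation of either law.

In this letter we prove bounds for a model that keeps every chain and every constraint. We use the weakly bending description, appropriate for $L\ll L_p$. Chain $i$ is the curve $\mathbf r_i+s\mathbf t_i+\mathbf u_i(s)$ with $0\le s\le L$ and $\mathbf u_i\perp\mathbf t_i$. The points $\mathbf r_i$ form a Poisson process of density $\nu=\rho/L$ in a cube of volume $V$, and the unit vectors $\mathbf t_i$ are independent and isotropic. We write $\omega$ for this set of reference segments. The shapes $\mathbf u_i$ have the energy

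$$\frac{H}{k_BT}=\sum_i\left[\frac{L_p}{2}\int_0^L|\mathbf u_i''|^2ds+\frac{|\mathbf u_i(0)|^2+|\mathbf u_i(L)|^2}{2b^2}\right].\tag{2}$$

The second term tethers the ends. It stands for the fact that on the plateau the chains have not yet reptated away. Its range $b$ is arbitrary, with $b=0$ meaning pinned ends, and none of our constants depends on it.

Two chains have a *contact* if the common perpendicular of their reference lines meets both segments, say at $s$ and $s'$. With $\mathbf n=\mathbf t_i\times\mathbf t_j/|\mathbf t_i\times\mathbf t_j|$, the gap at the contact is

$$g=a+x,\qquad a=\mathbf n\cdot(\mathbf r_i-\mathbf r_j),\qquad x=\mathbf n\cdot[\mathbf u_i(s)-\mathbf u_j(s')].\tag{3}$$

As in Ref. [6], uncrossability means that the sign of each gap is conserved [10]. The list $\tau$ of all signs is the topological state. The shapes with a given $\tau$ form a convex set, so the model has no further invariants.

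From now on we measure $s$ in units of $L_e$, and $\mathbf u$, $a$, $b$ in units of $R_e$. Each component of $\mathbf u''$ is then a unit white noise. Besides $b$ there are two parameters,

$$Z=L/L_e,\qquad \varepsilon=R_e/L_e=(\rho L_p^2)^{-1/5}.$$

The volume element of $\mathbf r_j$ is $|\mathbf t_i\times\mathbf t_j|\,ds\,ds'da$. Hence the contacts of a chain with direction $\mathbf t$ form a Poisson process of intensity

$$|\mathbf t\times\mathbf t'|\,\frac{d^2t'}{4\pi}\,\frac{ds'}{Z}\,ds\,da,\tag{4}$$

restricted to partners inside the cube. Its density per unit $s$ and $a$ is $\mu=\pi/4$, and $\mathbf n$ is uniform on the circle perpendicular to $\mathbf t$.

Now apply a shear $\Lambda=1+\gamma\,\hat{\mathbf x}\hat{\mathbf y}^{T}$ to the reference segments and tethers, and use coordinates that move with the strain. The signs are signs of determinants, so the constraints are unchanged. A segment is stretched by $\lambda=|\Lambda\mathbf t|$, which costs nothing once the chain has slid along its contour. Transverse displacements are mapped by $M$, which is $\Lambda$ followed by projection perpendicular to $\Lambda\mathbf t$. The bending term thus becomes $\frac12\int\mathbf u''\cdot K_\gamma\mathbf u''ds$ with

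$$K_\gamma=\frac{M^TM}{\lambda^3}=1+\gamma A+O(\gamma^2),\qquad A=2\mathsf e_\perp-3(\mathbf t\cdot\mathsf e\,\mathbf t)\,1 .\tag{5}$$

Here $\mathsf e=(\hat{\mathbf x}\hat{\mathbf y}^T+\hat{\mathbf y}\hat{\mathbf x}^T)/2$, and $\mathsf e_\perp$ is its restriction to the transverse plane. The isotropic averages $\langle\operatorname{tr}\mathsf e_\perp^2\rangle=7/30$ and $\langle(\mathbf t\cdot\mathsf e\,\mathbf t)^2\rangle=1/15$ give $\langle\operatorname{tr}A^2\rangle=44/15$.

Let $p_\gamma(\tau)$ be the probability of $\tau$, at given $\omega$, for chains with this energy that can cross freely. Such chains have no shear rigidity. Following Deam and Edwards [11], we draw $\tau$ from $p_0$ and hold it fixed, so that the strain costs the free energy $k_BT\sum_\tau p_0\ln(p_0/p_\gamma)$. Its second derivative gives

$$G^0=\frac{k_BT}{V}\langle I\rangle,\qquad I=\sum_\tau\frac{(\partial_\gamma p_\gamma)^2}{p_\gamma}\bigg|_{\gamma=0}.\tag{6}$$

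The modulus is thus the Fisher information that the topology holds about the strain. Equivalently, it is the variance of the quenched stress [12]. Equation (6) is the bending contribution, to which the frozen orientations add the known term $\frac35\nu k_BT$ [13].

The primitive path is $\bar{\mathbf u}_i=\langle\mathbf u_i|\tau\rangle$, where conditioning on $\tau$ always includes $\omega$. We define

$$\mathcal E=\frac1{\nu V}\Big\langle\sum_i\int|\bar{\mathbf u}_i''|^2ds\Big\rangle,\qquad R^2=\frac1{\nu VZ}\Big\langle\sum_i\int|\mathbf u_i-\bar{\mathbf u}_i|^2ds\Big\rangle .\tag{7}$$

The length $R$ is the tube radius, and $k_BT\mathcal E/2$ is the bending energy of one primitive path. In a harmonic tube $L/\mathcal E$ is the entanglement length up to a numerical factor. Equation (7) defines it without a tube.

Our results are as follows, with $V\to\infty$ understood. For all $Z$, $\varepsilon$ and $b$,

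$$G^0\le\nu k_BT\,(5+11Z),\tag{8}$$

$$Z/20-5\le\mathcal E\le5+13Z .\tag{9}$$

For every fixed $Z\ge40$ and $b$, in the stiff limit $\varepsilon\to0$,

$$G^0\ge0.7\,\nu k_BT\,\lfloor Z/40\rfloor,\qquad \tfrac14\le R\le15 .\tag{10}$$

Lower and upper bounds refer to lower and upper limits. If we then let $Z\to\infty$, the ratio $G^0/(k_BT\rho^{7/5}L_p^{-1/5})$ stays between $0.017$ and $11$.

We begin with the upper bounds in Eqs. (8) and (9). Both $I$ and $\mathcal E$ can only grow if more than $\tau$ is revealed. We shall reveal enough Gaussian coefficients to fix every sign, and add up their contributions as in the theory of sequential communication protocols [14].

Cut each chain into $J=\lceil Z/0.7\rceil$ blocks of length $h\le0.7$, and bisect these repeatedly. Expand $\mathbf u''$ in an orthonormal basis of piecewise linear functions [15]. Each block carries two linear functions. Each interval of level $k\ge0$, of length $2^{-k}h$, carries two functions that are linear on its halves and orthogonal to $1$ and $s$. We call the four standard Gaussian coefficients $\zeta_\alpha=(\boldsymbol\zeta_1,\boldsymbol\zeta_2)$ of such a pair a *node*.

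A node of level $k$ moves the chain only inside its own interval. The displacement is at most $(2^{-k}h)^{3/2}|\zeta_\alpha|/\sqrt{192}$, since a clamped beam of unit length has compliance at most $1/192$. The logarithmic derivative of the node's density with respect to $\gamma$ is

$$S_\alpha=-\tfrac12(\boldsymbol\zeta_1\cdot A\boldsymbol\zeta_1+\boldsymbol\zeta_2\cdot A\boldsymbol\zeta_2)+\operatorname{tr}A ,$$

with mean zero and variance $\operatorname{tr}A^2$. The information $I$ is the variance of $\langle\sum_\alpha S_\alpha|\tau\rangle$ [16].

The variable $y=|\zeta_\alpha|^2/2$ has density $ye^{-y}$. Call a node of level $k$ *large* if $y>8+2k$, and *small* otherwise. A node is small with probability $P_s>0.996$. For large nodes the Cauchy–Schwarz inequality gives $S_\alpha^2\le y^2\operatorname{tr}A^2$, and

$$\sum_{k\ge0}2^k\int_{8+2k}^\infty y^3e^{-y}dy<\tfrac12 .\tag{11}$$

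The small nodes of levels $k$ and higher together move any point by at most

$$\delta_k=\sum_{j\ge k}\frac{(4+j/2)(2^{-j}h)^{3/2}}{\sqrt{192}},\qquad\text{where}\quad\sum_{k\ge0}\delta_k<0.786\,h^{3/2}.$$

First reveal the end positions, the block nodes, and the locations and values of all large nodes. Then proceed through $k=0,1,\dots$ as follows. For each contact not yet settled, compute the gap $g_k$ from these data and the nodes of levels below $k$. If $|g_k|>2\delta_k$, its sign is settled. Otherwise query the level-$k$ node containing the contact on each of the two chains. Almost surely no gap vanishes, so the procedure stops and determines $\tau$.

The difference $g_k-a$ does not depend on $a$. By Eq. (4), a chain therefore has on average at most $4\mu Z\delta_k$ contacts with $|g_k|\le2\delta_k$, whatever its direction. The mean number of queries per chain is at most $4\mu Z\sum_k\delta_k<1.45Z$.

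Each query depends only on values already revealed. Given everything revealed, the nodes are thus independent, and the unrevealed ones are merely conditioned to be small. It follows that the conditional means $Y_\alpha$ of the $S_\alpha$ are uncorrelated. A block node contributes $\operatorname{tr}A^2$. For the other nodes, at given $\mathbf t$,

$$\begin{aligned}\langle Y_\alpha^2\rangle&=\langle S_\alpha^2;\text{large}\rangle+\frac{\langle S_\alpha;\text{large}\rangle^2}{P_s}+\Pr(\text{small, queried})\operatorname{Var}(S_\alpha|\text{small})\\&\le\frac{\langle S_\alpha^2;\text{large}\rangle+\Pr(\text{queried})\operatorname{tr}A^2}{P_s}.\end{aligned}$$

Summing with the help of Eq. (11) and $J\le1+Z/0.7$,

$$\frac{\langle I\rangle}{\nu V}\le\frac{44}{15}\left[J+\frac{J/2+1.45Z}{0.996}\right]\le5+11Z .$$

This is Eq. (8). For $\mathcal E$ we sum the squared conditional means of the $\zeta_\alpha$ themselves. Unrevealed nodes contribute nothing, so $\mathcal E\le4J+J/2+4(1.45Z)\le5+13Z$.

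The lower bound on $\mathcal E$ has to allow for arbitrary collective motion of the chains. We control this motion by convexity. Let $\zeta$ be a standard Gaussian vector, let $\tau$ label a finite partition into convex cells, and split the coordinates into two sets $\mathcal A$ and $\mathcal B$. We claim that

$$\big\langle|\langle\zeta|\tau\rangle|^2\big\rangle\ge\big\langle|\langle\zeta_{\mathcal A}|\tau,\zeta_{\mathcal B}\rangle|^2\big\rangle .\tag{12}$$

In words, freezing some coordinates cannot increase the number of degrees of freedom that the constraints remove.

The proof uses stochastic localization [17]. Observe the process $\theta\zeta_{\mathcal B}+W_\theta$ up to time $\theta$, where $W$ is a Brownian motion. Given this observation and $\tau$, the law of $\zeta$ is a Gaussian restricted to a convex cell. Its precision matrix is $Q=1+\theta\Pi$, where $\Pi$ projects onto $\mathcal B$. The covariance $C$ of the restricted law obeys the filtering identity $d\langle C\rangle/d\theta=-\langle C\Pi C\rangle$ [17]. It also obeys the Brascamp–Lieb inequality $C\le Q^{-1}$ [18], and hence $CQC\le C$. For $\Delta=\langle\operatorname{tr}(1-QC)\rangle$ we obtain

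$$d\Delta/d\theta=-\langle\operatorname{tr}\Pi(C-CQC)\rangle\le0 .$$

At $\theta=0$, $\Delta$ is the left side of Eq. (12). All diagonal entries of $1-QC$ are nonnegative, so $\Delta$ is at least the sum of the mean entries in $\mathcal A$. As $\theta\to\infty$ this sum tends to the right side of Eq. (12), which proves the claim.

To apply it, take an interval of length $h$ with relative coordinate $\sigma\in[0,1]$, and define on it

$$\phi=\sqrt{5/h}\,(6\sigma^2-6\sigma+1),\qquad\psi=\tfrac{\sqrt5}{2}h^{3/2}\sigma^2(1-\sigma)^2 .\tag{13}$$

Then $\psi''=\phi$, $\int\phi^2=1$, $\int\psi=\sqrt5h^{5/2}/60$ and $\int\psi^2=h^4/504$. For one transverse component $u_1$, the coefficient $\xi=\int\phi\,u_1''ds$ is a standard Gaussian, and it displaces the chain by $\xi\psi$. If all other coefficients are known, each contact in the interval compares $\xi$ with a known threshold. By Eq. (4) the thresholds form a Poisson process, independent of $\xi$, whose rate for $V\to\infty$ is

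$$\beta=\mu\langle|n_1|\rangle\int\psi\,ds=\sqrt5\,h^{5/2}/120 .$$

Color the chains red or blue at random. Let $\mathcal A$ consist of one such $\xi$ for each of $\lfloor Z/8\rfloor$ disjoint intervals of length $8$ on every red chain. Let $\mathcal B$ contain all other Gaussian variables, including the end positions divided by $b$. Only finitely many linear combinations of these enter the gaps, so Eq. (12) applies.

Given $\zeta_{\mathcal B}$, the red–blue contacts alone place each $\xi$ between two neighboring thresholds of a Poisson process of rate $\beta/2$. The midpoint of these thresholds estimates $\xi$ with mean square error $2/\beta^2<0.18$. The right side of Eq. (12) is therefore at least $0.41\lfloor Z/8\rfloor$ per chain. The left side is at most $\mathcal E+4$ per chain, the $4$ coming from the end positions. This completes the proof of Eq. (9).

The same coefficients bound $R$ from below. Conditioning on all variables except one $\xi$ reduces the mean variance. Let $\xi'$ be an independent copy of $\xi$. No threshold lies between the two with probability at least $e^{-\beta|\xi-\xi'|}$. The mean conditional variance of $\xi$ is thus at least

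$$\tfrac12\big\langle(\xi-\xi')^2e^{-\beta|\xi-\xi'|}\big\rangle\ge e^{-4\beta/\sqrt\pi},$$

by Jensen's inequality. Adding both components gives $R^2\ge(h^3/252)\,e^{-4\beta/\sqrt\pi}$. For $Z\ge40$ we can tile the chain with intervals of length $3.6\le h\le4$, and then $R^2>1/16$.

We turn to the lower bound on the modulus. Any function $X$ of $\tau$ and $\omega$ gives the Cramér–Rao bound

$$\langle I\rangle\ge\frac{\big\langle\partial_\gamma\langle X|\omega\rangle_\gamma\big\rangle^2}{\langle\operatorname{Var}(X|\omega)\rangle}\qquad(\gamma=0).\tag{14}$$

We construct $X$ by reading the shapes off the signs. A guess for a contour is corrected by counting the chains that lie between it and the true contour, and better guesses for the neighbors make the count less noisy. Similar iterations are used to recover signals from one-bit measurements [19].

Fix a cutoff $D$ and use only the *near* contacts, those with $|a|\le D$. Give each of them an independent random label, consisting of an owner and a class. The probability of having a specified one of the two chains as owner, and class $k$, is $p_k=2^{-k-3}$ for $k=0,\dots,r-1$. It is $p_\pm=1/8$ for two further classes $k=\pm$. The remaining contacts are not used. We include the labels in $\omega$, which leaves $I$ unchanged.

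Cut the chains into blocks $B$ of equal length $\ell$. Let $P$, with kernel $P(s,s')$, be the $L^2$ projection onto blockwise linear functions. Let $\mathcal C$ be the nearest-point projection onto the convex set of such functions of modulus at most $D/2$. Starting from $\hat{\mathbf u}^{(r)}=0$, define for $k=r-1,\dots,0$

$$\hat{\mathbf u}_i^{(k)}=\mathcal C\Big[\hat{\mathbf u}_i^{(k+1)}+\frac2{\mu p_k}\sum_eP(\cdot,s_e)\,\mathbf n_e\chi_e\Big],\qquad\chi=\tfrac12[\operatorname{sgn}(a+x)-\operatorname{sgn}(a+\hat x)].\tag{15}$$

The sum runs over the contacts of class $k$ owned by $i$, and $\hat x$ is $x$ evaluated with the estimates $\hat{\mathbf u}^{(k+1)}$. Next, compute $\chi$ with $\hat{\mathbf u}^{(0)}$, take $\phi_B$ from Eq. (13), and set

$$\hat{\mathbf q}_{iB}^\pm=\frac2{\mu p_\pm}\sum_e\phi_B(s_e)\,\mathbf n_e\chi_e,\qquad X=\sum_iX_i,\qquad X_i=\sum_B\hat{\mathbf q}^+_{iB}\cdot A_i\hat{\mathbf q}^-_{iB},\tag{16}$$

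where $e$ runs over the contacts of class $\pm$ owned by $i$. The vectors $\hat{\mathbf q}^\pm$ estimate $\mathbf q_B=\int\phi_B\mathbf u=\int\psi_B\mathbf u''$. The $\mathbf q_B$ are independent Gaussians of covariance $vK_\gamma^{-1}$, with $v=\ell^4/504$. Write $[x]$ for $x$ clipped to the interval $[-D,D]$. Since $|\hat x|\le D$,

$$\int_{-D}^D\chi\,da=[x]-\hat x,\qquad\int_{-D}^D\chi^2da\le|x-\hat x| .\tag{17}$$

The stiff limit enters through the graph of near contacts. Explore this graph outward from a typical chain to a fixed depth. The exploration can be embedded in a branching process in which each chain has independent Poisson offspring, given by Eq. (4) with $|a|\le D$. The law of this tree does not depend on $\varepsilon$, and its size has finite moments of all orders. The explored graph coincides with the tree unless two non-adjacent members of the tree are in near contact.

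Of two such members, one, say $j$, is not an ancestor of the other, $l$. Let $i$ be the parent of $j$. The point where $j$ meets $i$ is uniform along $i$. Moving this point changes the distance between the lines $j$ and $l$ at the rate $|\mathbf t_i\cdot\mathbf n_{jl}|$, which is almost surely nonzero. A near contact therefore has conditional probability at most $2D\varepsilon/(Z|\mathbf t_i\cdot\mathbf n_{jl}|)$. By dominated convergence, the neighborhood converges to the tree in total variation as $\varepsilon\to0$.

Now $X_i$ involves only the contacts within $r+1$ steps of $i$, and it is bounded by a constant times the squared number of near contacts of $i$. Consider the three quantities

$$\sum_j\operatorname{Cov}(X_i,X_j|\omega),\qquad\partial_\gamma\langle X_i|\omega\rangle_\gamma,\qquad\Big\langle\int|\hat{\mathbf u}_i^{(0)}-\mathbf u_i|^2ds\,\Big|\,\omega\Big\rangle .$$

Each depends on a neighborhood of fixed depth and is bounded by a polynomial in its size. For the derivative this holds because the Fisher information of the displacements involved is at most proportional to their number. The averages of all three thus converge to their values on the tree.

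They have the same limits in an auxiliary *shuffled* system, similar to that of Ref. [20]. This consists of $N\to\infty$ independent chains, in which each pair receives independent Poisson contacts of intensity $|\mathbf t_i\times\mathbf t_j|\,ds\,ds'da/(NZ)$. Indeed, the exploration there is dominated by a branching process of mean $2DZ$, and it meets a chain twice with probability $O(1/N)$. We may therefore evaluate each quantity on the tree or in the shuffled system. The cutoff $D$ is sent to infinity last.

Consider first the error of the estimates, on the tree and at $\gamma=0$. Let $m_k$ be the upper limit, as $D\to\infty$, of the mean of $|\hat{\mathbf u}^{(k)}-\mathbf u|^2$ along the chain. Earlier estimates do not use the contacts of class $k$. These contacts thus form a fresh Poisson process, and their partners carry independent copies of $(\mathbf u,\hat{\mathbf u}^{(k+1)})$ that are isotropic in their transverse planes.

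Denote the normalized average over partners by a bar, so that $\overline{\mathbf n\mathbf n^T}=1/2$. By Eq. (17), given the chain's own shape and previous estimate, the bracket in Eq. (15) has the mean

$$P\tilde{\mathbf u},\qquad\tilde{\mathbf u}(s)=2\,\overline{\mathbf n[x]} .$$

As $D\to\infty$, $\tilde{\mathbf u}\to\mathbf u$ and $\mathcal CP\mathbf u\to P\mathbf u$ in mean square. The variance of a Poisson sum is the integral of the squared summand. The mean square fluctuation of the bracket per unit length is therefore at most

$$\frac4{\mu p_k}\int\frac{ds}Z\,P(s,s)\,\big\langle\overline{|x-\hat x|}\big\rangle\le\frac{4}{\mu p_k\ell}\sqrt{\tfrac{24}{5}\,m_{k+1}} .$$

Here we used the Cauchy–Schwarz inequality, the mean $24/(5\ell^2)$ of $P(s,s)^2$, and the mean $m_{k+1}$ of $(x-\hat x)^2$.

The map $\mathcal C$ does not increase distances. The remainder $\mathbf u-P\mathbf u$ is orthogonal to all estimates and has mean square $\ell^3/210$. We obtain

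$$m_k\le\frac{\ell^3}{210}+\frac{90\cdot2^k}{\ell}\sqrt{m_{k+1}} .\tag{18}$$

Suppose that a number $m$ satisfies $m\ge\ell^3/210+180\sqrt m/\ell$. Then Eq. (18) propagates the bound $m_k\le4^km$ from $k+1$ to $k$. The initial error $m_r$ is finite and independent of $r$, so the bound holds at $k=r$ if $r$ is large. This choice of $r$ is the only place where $b$ enters. Consequently $m_0\le m$.

For $Z\ge40$ we can take $20\le\ell\le30$ and $m=225$. No estimate has a smaller mean square error than $\bar{\mathbf u}$, so $R\le15$. For the modulus we take instead

$$\ell=Z/\lfloor Z/40\rfloor\ge40,\qquad m=\ell^3/144 .$$

Next we evaluate the numerator of Eq. (14) on the tree. On each block $\hat x$ is linear in $s$ and hence orthogonal to $\phi_B$. For every $\gamma$, given the chain's shape and estimate, $\hat{\mathbf q}^+$ and $\hat{\mathbf q}^-$ are therefore independent with mean $\int\phi_B\tilde{\mathbf u}$. The earlier errors have dropped out.

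We can represent the strain by multiplying the bending part of each shape by $K_\gamma^{-1/2}$. The derivative of $[x]$ is bounded and tends to $1$ as $D\to\infty$. Hence $\int\phi_B\tilde{\mathbf u}$ and its $\gamma$ derivative converge in mean square to $\mathbf q_B$ and its $\gamma$ derivative. The response per block tends to

$$\partial_\gamma\langle v\operatorname{tr}(AK_\gamma^{-1})\rangle=-v\langle\operatorname{tr}A^2\rangle .\tag{19}$$

For the denominator we use the shuffled system. We bound $\langle\operatorname{Var}(X|\omega)\rangle$ by the mean variance at fixed directions alone, and split this by conditioning on $\mathcal F$, the set of all directions, shapes and contacts of classes $0,\dots,r-1$. Given $\mathcal F$, all the $\hat{\mathbf q}^\pm_{iB}$ are independent. Their means are

$$\bar{\mathbf q}_{iB}=\frac2{\mu N}\sum_j|\mathbf t_i\times\mathbf t_j|\,\mathbf n_{ij}\int ds\,\phi_B(s)\int\frac{ds'}Z\,[x] .$$

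Without clipping, this would equal $\mathbf q_{iB}$ times a matrix that depends only on the directions and tends to $1$. The sum $\langle X|\mathcal F\rangle=\sum\bar{\mathbf q}\cdot A\bar{\mathbf q}$ would then have the limiting variance $2v^2\langle\operatorname{tr}A^2\rangle$ per block.

Clipping adds a term $N^{-2}\sum_{ijl}f_{ijl}$, where $f_{ijl}$ depends only on the three chains indicated and $\max\langle f^2\rangle\to0$ as $D\to\infty$. Terms without a common index are independent. The variance of the addition is thus at most $9N\max\langle f^2\rangle$, which is negligible per chain.

It remains to bound the variance at given $\mathcal F$. Let $\Sigma$ be the common conditional covariance of $\hat{\mathbf q}^+_{iB}$ and $\hat{\mathbf q}^-_{iB}$, and put $\boldsymbol\eta=\hat{\mathbf u}^{(0)}-\mathbf u$. By Eq. (17),

$$\operatorname{tr}\Sigma\le w=\frac4{\mu^2p_\pm}\Big[\int\phi_B^2\,|\boldsymbol\eta_i|\,ds+\frac1{NZ}\sum_j\int|\boldsymbol\eta_j|\,ds\Big].$$

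By rotational invariance the law of $w$ does not depend on $\mathbf t_i$. Since $\int\phi_B^4=15/(7\ell)$, its limiting root mean square, averaged over the blocks, is at most

$$\frac{512}{\pi^2}\Big(1+\sqrt{15/7}\Big)\sqrt m<128\,\frac{\ell^{3/2}}{12}<0.54\,v .$$

One term of $X$ has the conditional variance

$$2\,\bar{\mathbf q}\cdot A\Sigma A\bar{\mathbf q}+\operatorname{tr}(A\Sigma A\Sigma)\le2w|A\bar{\mathbf q}|^2+w^2\operatorname{tr}A^2 .$$

In the limit $\bar{\mathbf q}\to\mathbf q$ in fourth mean, and $\langle|A\mathbf q|^4\rangle\le3v^2(\operatorname{tr}A^2)^2$ at given $\mathbf t$. The total variance per block is therefore at most

$$\big(2+2\sqrt3\cdot0.54+0.54^2\big)\,v^2\langle\operatorname{tr}A^2\rangle<4.17\,v^2\langle\operatorname{tr}A^2\rangle .\tag{20}$$

Inserting Eqs. (19) and (20) into Eq. (14) gives an information of at least $(44/15)/4.17>0.7$ per block. There are $\lfloor Z/40\rfloor$ blocks per chain, and Eq. (10) is proved.

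We now compare with earlier predictions and with experiment. The moduli of Refs. [1,2] exceed $\rho k_BT/L_e$ by the factors $\varepsilon^{-3}$, $\varepsilon^{-4/3}$ and $\varepsilon^{-4}$. By Eq. (8) they cannot describe the plateau of stiff chains that are free to slide.

The effective medium entanglement length is larger than $L_e$ by the factor $\varepsilon^{-1/3}$, which contradicts Eq. (9) for small $\varepsilon$. This conclusion holds for $Z\gg\varepsilon^{-1/3}$ and for tethers much wider than the mesh size. It therefore covers the regime in which the collective displacements of Ref. [6] are present. The binary collision value $G^0\approx0.40\,\rho k_BT/L_e$ [6] lies within our bounds.

For actin at about 1 mg/ml, $\rho\approx40\,\mu\mathrm m^{-2}$ and $L_p\approx17\,\mu$m. Then $\rho k_BT/L_e\approx0.4$ Pa, but $\varepsilon^{-1/3}$ is below $2$. The two competing laws are hardly separated, and simulations indicate that such solutions are not yet asymptotic [21]. The data of Refs. [8,9] therefore do not test the limit treated here.

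Some questions remain open. Our constants fix the order of $G^0$ but not its prefactor. The lower bound on $G^0$, unlike Eqs. (8) and (9), is proved only for $\varepsilon\to0$ at fixed $Z$ and $b$. For $Z\gg\varepsilon^{-1/3}$ we have thus excluded the effective medium entanglement length, but have not bounded the modulus itself from below. Finally, all proofs concern the tethered, weakly bending model of Eqs. (2) and (3), and they do not address its dynamics.

To conclude, the plateau modulus of entangled wormlike chains can be treated as the information that their crossings hold about a strain. With all chains fluctuating, this gives the laws $G^0\propto\rho^{7/5}L_p^{-1/5}$ and $R\propto\rho^{-3/5}L_p^{-1/5}$ for stiff chains, and the entanglement length $\rho^{-2/5}L_p^{1/5}$ throughout the model, as consequences of uncrossability.

---

[1] K. Kroy and E. Frey, Phys. Rev. Lett. **77**, 306 (1996).

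[2] F. C. MacKintosh, J. Käs and P. A. Janmey, Phys. Rev. Lett. **75**, 4425 (1995).

[3] T. Odijk, Macromolecules **16**, 1340 (1983); A. N. Semenov, J. Chem. Soc. Faraday Trans. 2 **82**, 317 (1986).

[4] H. Isambert and A. C. Maggs, Macromolecules **29**, 1036 (1996).

[5] D. C. Morse, Macromolecules **31**, 7030 and 7044 (1998). The distinction between curvature, orientation and tension stress is made there.

[6] D. C. Morse, Phys. Rev. E **63**, 031502 (2001).

[7] H. Hinsch, J. Wilhelm and E. Frey, Eur. Phys. J. E **24**, 35 (2007); J. Glaser and K. Kroy, Phys. Rev. E **84**, 051801 (2011).

[8] B. Hinner *et al.*, Phys. Rev. Lett. **81**, 2614 (1998).

[9] M. Tassieri *et al.*, Phys. Rev. Lett. **101**, 198301 (2008).

[10] Equation (3) is part of the definition of the model. It omits terms of order $uu'$. For tethers up to a few mesh sizes wide and large $Z$, we estimate these to be small compared with $R_e$ if $Z\ll\varepsilon^{-1/2}$. This range includes chains with $Z\gg\varepsilon^{-1/3}$. The estimate is not used in the proofs.

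[11] R. T. Deam and S. F. Edwards, Phil. Trans. R. Soc. A **280**, 317 (1976).

[12] For the role of this variance in amorphous solids see *On inequalities of shear modulus contributions in disordered elastic bodies*, arXiv:2410.02493.

[13] M. Doi and S. F. Edwards, *The Theory of Polymer Dynamics* (Clarendon, Oxford, 1986).

[14] L. P. Barnes, Y. Han and A. Özgür, J. Mach. Learn. Res. **21**(236), 1 (2020).

[15] B. K. Alpert, SIAM J. Math. Anal. **24**, 246 (1993).

[16] The sum is understood as a limit over the number of levels included. At given $\omega$, the state $\tau$ depends on a finite and almost surely nondegenerate Gaussian vector. The derivative $\partial_\gamma p_\gamma$ is linear in the derivative of its covariance, and the expansion of this covariance over levels converges. Our bounds are uniform in the number of levels.

[17] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013). For the Bayesian form see B. Klartag and E. Putterman, arXiv:2107.09496, and for localization along a subspace P. Bizeul, arXiv:2203.09422.

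[18] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[19] L. Jacques *et al.*, IEEE Trans. Inf. Theory **59**, 2082 (2013); R. G. Baraniuk *et al.*, *ibid.* **63**, 3368 (2017).

[20] R. Mari and J. Kurchan, J. Chem. Phys. **135**, 124504 (2011).

[21] S. Ramanathan and D. C. Morse, Phys. Rev. E **76**, 010501 (2007).
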